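# Essential right ideals and a short proof of co-universality for product systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dor-On, Kakariadis, Katsoulis, Laca and Li proved that the equivariant C\*-envelope of the tensor algebra of a compactly aligned product system over a right LCM submonoid of a group is co-universal. We give a short direct proof. We construct the co-universal algebra by restricting Fock operators to the essential right ideals of the semigroup of creation operators. One intertwining lemma then shows that this algebra is both co-universal and the C\*-envelope. The proof does not assume that C\*-envelopes exist, and it uses no Fell bundle theory, no structure theory of the core and no covariance algebra. It works for all submonoids of groups.

## 1. Introduction

### Setting

Let $P$ be a submonoid of a discrete group $G$. A *product system* $X=(X_p)_{p\in P}$ is a family of C\*-correspondences over $A=X_e$ with an associative multiplication that identifies $X_p\otimes_AX_r$ with $X_{pr}$. Multiplication by $X_e$ is given by the module actions. As in [DKKLL], left actions are nondegenerate.

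A *representation* $t$ of $X$ consists of linear maps from the $X_p$ into a C\*-algebra such that $t|_A$ is a \*-homomorphism, $t(\xi)t(\zeta)=t(\xi\zeta)$, and $t(\eta)^*t(\xi)=t(\langle\eta,\xi\rangle)$ for $\eta,\xi$ in the same fibre. It is *injective* if $t|_A$ is injective. It is *equivariant* if there is a \*-homomorphism
$$\delta:C^*(t)\to C^*(t)\otimes C^*(G),\qquad t(\xi)\mapsto t(\xi)\otimes u_p\quad(\xi\in X_p).$$
Tensor products of C\*-algebras are minimal. Such a $\delta$ is automatically a coaction, since the trivial character of $G$ provides a left inverse. It is *normal* if $(\mathrm{id}\otimes\lambda)\delta$ is injective, where $\lambda$ is the left regular representation.

The creation operators on the Fock module $\bigoplus_rX_r$ generate a C\*-algebra $\mathcal T$. Their closed linear span is the *tensor algebra* $\mathcal T^+$. The Fock representation is equivariant, and its coaction restricts to a coaction $\delta^+$ on $\mathcal T^+$.

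A *C\*-cover* $(C,\iota)$ of $\mathcal T^+$ is a completely isometric homomorphism $\iota:\mathcal T^+\to C$ whose range generates the C\*-algebra $C$. The *C\*-envelope* is a cover onto which every cover maps by a \*-homomorphism compatible with the embeddings. The *C\*-envelope of the cosystem* $(\mathcal T^+,G,\delta^+)$ is defined in the same way, using covers that carry a coaction extending $\delta^+$, and equivariant maps.

The following is the main theorem of [DKKLL]. The terms in its hypotheses are recalled in Section 6.

**Theorem A** ([DKKLL, Theorem 4.9]). *Suppose that $P$ is right LCM and $X$ is compactly aligned. Then the C\*-envelope of the cosystem $(\mathcal T^+,G,\delta^+)$ exists, and its coaction is normal. The canonical map $j$ of $X$ into it is an injective, equivariant, Nica-covariant representation. For every injective, equivariant, Nica-covariant representation $t$, there is a \*-epimorphism of $C^*(t)$ onto it with $t(\xi)\mapsto j(\xi)$.*

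### Previous results and proofs

Carlsen, Larsen, Sims and Vittadello [CLSV] introduced this co-universal property. They established it over quasi-lattice orders under injectivity hypotheses. Dor-On and Katsoulis [DK] removed those hypotheses for abelian lattice orders. I know of three routes to the full theorem.

1. The proof in [DKKLL] builds the envelope of a cosystem from the ordinary C\*-envelope, which exists by Hamana's theorem [Ha]. It exhausts the core by subalgebras indexed by $\vee$-closed sets and identifies $\mathcal T$ as the reduced algebra of the Nica–Toeplitz Fell bundle. It then shows that the reduced algebra of the Fell bundle of $t$ is a C\*-cover.

2. Sehnem [S2, Theorem 5.1] proved the strongest known result. For every $P\subseteq G$ and every $X$, the ordinary and equivariant envelopes coincide and equal the reduced version of her covariance algebra [S1]. She also proved co-universality for injective equivariant representations that satisfy all the degree-$e$ relations of the Fock representation. Her proof uses Hamana's theorem, Fell bundles and the main theorem of [S1].

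3. Brix, Bruce and Dor-On [BBD] shortened Sehnem's proof. They extend normal coactions to the C\*-envelope by means of Katayama duality for operator algebras.

### What is new

The contribution of this paper is the proof. It constructs the algebra from a one-line formula and derives both universal properties from one lemma.

Identify each $\xi\in X_p$ with its creation operator, and put
$$S=\bigcup_{p\in P}X_p\subseteq\mathcal T,\qquad X_p^\perp=\{\xi\in S:\eta^*\xi=0\text{ for all }\eta\in X_p\}.$$
Call a representation $t$ *orthogonal* if $t(\eta)^*t(\xi)=0$ whenever $\eta\in X_p$ and $\xi\in X_p^\perp$.

**Theorem B.** *Let $X$ be any product system over a submonoid $P$ of a group $G$. There is a quotient $q:\mathcal T\to\mathcal O$, given explicitly by formula (1) below, with the following properties. Here $j=q|_S$.*

* **(a)** *For every injective, equivariant, orthogonal representation $t$, there is a \*-epimorphism $C^*(t)\to\mathcal O$ with $t(\xi)\mapsto j(\xi)$.*
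* **(b)** *The representation $j$ is injective, orthogonal and equivariant, and its coaction is normal.*
* **(c)** *$(\mathcal O,q|_{\mathcal T^+})$ is the C\*-envelope of $\mathcal T^+$.*

Theorem A follows in a few lines, because Nica covariance implies orthogonality. Parts (b) and (c) also reprove Sehnem's theorem that the two envelopes coincide. Part (a) contains the co-universality result quoted in item 2, since orthogonality amounts to the degree-$e$ relations $\xi^*\eta\eta^*\xi=0$.

Beyond the basics of C\*-algebras and Hilbert modules, the proof uses only the following textbook facts.

* **(F1)** For every unitary representation $v$ of $G$, the representation $\lambda\otimes v$ is unitarily equivalent to $\lambda\otimes1$ (Fell absorption). If $\tau$ is the canonical trace on $C^*_\lambda(G)$, then $\mathrm{id}\otimes\tau:B\otimes C^*_\lambda(G)\to B$ is faithful for every C\*-algebra $B$. See [BO, §§2.5, 4.1].
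* **(F2)** If $\rho$ is a representation on $H$ of a C\*-subalgebra $B_0\subseteq B$, there is a representation $\pi$ of $B$ on some $H'\supseteq H$ with $\pi(b)h=\rho(b)h$ for $b\in B_0$, $h\in H$. See [Di, 2.10.2].
* **(F3)** A unital complete contraction from a unital subspace of a C\*-algebra $B$ into $B(H)$ has the form $V^*\pi(\cdot)V$, with $\pi$ a unital representation of $B$ and $V$ an isometry (Arveson and Stinespring, see [Pa, Chapter 7]). A contractive homomorphism between C\*-algebras preserves adjoints [BL, A.5.8].

Fact (F3) is needed only for part (c).

**Sources of ideas.** Identifying operators that agree on an essential right ideal is the idea behind the rings of quotients of Johnson and Utumi [Ut]. The particular ideals $D_p$ below span Sehnem's modules $\mathcal E_{\{p\}}$. Building on work of Sims–Yeend and of Exel, she restricts elements of the core to such modules in [S1]. Here we use all essential right ideals, and we restrict operators of all degrees. The first change removes the combinatorics, and the second removes the Fell bundles. Lemma 4 is an absorption argument related to [DKKLL, Proposition 4.4] and [S2, §3]. Inequality (2) is of a kind familiar from Muhly and Solel [MS].

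## 2. Notation

Fix a faithful nondegenerate representation $A\subseteq B(H)$. Then $\mathcal T$ acts faithfully on the Hilbert space
$$\mathcal F=\bigoplus_{r\in P}\mathcal F_r,\qquad\mathcal F_r=X_r\otimes_AH,\qquad\xi(\zeta\otimes h)=\xi\zeta\otimes h.$$
We regard $S$ as a semigroup of operators on $\mathcal F$. Let $S^1=S\cup\{1\}$, and let $\mathcal T_0$ be the \*-algebra generated by $S$.

If $\eta\in X_p$, then $\eta^*$ maps $\mathcal F_{pr}$ into $\mathcal F_r$ and vanishes on $\mathcal F_s$ for $s\notin pP$. Also $\eta^*\xi=\langle\eta,\xi\rangle$ for $\xi\in X_p$. Since $X_{pr}$ is the closed span of $X_pX_r$, it follows that $X_p^*X_{pr}\subseteq X_r$.

A *word* is a product of elements of $S$ and their adjoints. Its *degree* in $G$ is computed by giving $X_p$ degree $p$ and $X_p^*$ degree $p^{-1}$. A word of degree $g$ maps $\mathcal F_r$ into $\mathcal F_{gr}$, which is read as $0$ if $gr\notin P$.

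For maps $t,s$ from $S$ into C\*-algebras, write $t\succeq s$ if $t(\xi)\mapsto s(\xi)$ extends to a \*-homomorphism $C^*(t)\to C^*(s)$. Such a homomorphism is surjective.

For a representation $t$, define the representation
$$\hat t(\xi)=t(\xi)\otimes\lambda_p\qquad(\xi\in X_p).$$
If $t$ is equivariant, then $t\succeq\hat t$ via $(\mathrm{id}\otimes\lambda)\delta$.

For every $t$, the representation $\hat t$ is equivariant with a normal coaction. Indeed, by (F1) the map $\Phi:\lambda_g\mapsto\lambda_g\otimes u_g$ is a \*-homomorphism on $C^*_\lambda(G)$ and $(\mathrm{id}\otimes\lambda)\Phi$ is injective. The coaction is the restriction of $\mathrm{id}\otimes\Phi$ to $C^*(\hat t)$.

This also yields the coaction on $\mathcal T$. The unitary $x\otimes e_g\mapsto x\otimes e_{rg}$ ($x\in\mathcal F_r$) on $\mathcal F\otimes\ell^2(G)$ conjugates $\xi\otimes1$ to $\xi\otimes\lambda_p$.

## 3. The algebra $\mathcal O$

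A *right ideal* is a subset $D\subseteq S$ with $0\in D$ and $DS\subseteq D$. No linear or topological condition is imposed. It is *essential* if for each nonzero $\xi\in S$ there is $\zeta\in S^1$ with $0\ne\xi\zeta\in D$. For example, $S$ is essential.

Let $\mathcal F_D$ be the closed span of $D\mathcal F$, and let $\Pi_D$ be the projection onto it. Define
$$N(T)=\inf\{\|T\Pi_D\|:D\text{ an essential right ideal}\}\qquad(T\in\mathcal T_0).\tag{1}$$
When $P=\mathbb N$ and $X_p=\mathbb C$, this is the essential norm on the classical Toeplitz algebra.

**Lemma 1.**

1. *The intersection of two essential right ideals is essential.*
2. *For $p\in P$, the set $D_p=X_p^\perp\cup\bigcup_{r\in P}X_{pr}$ is an essential right ideal.*
3. *For each $T\in\mathcal T_0$ and each essential $D$, there is an essential $D'$ with $T\mathcal F_{D'}\subseteq\mathcal F_D$.*

*Proof.* (1) Given $\xi\neq0$, choose $\zeta$ with $0\ne\xi\zeta\in D_1$, and then $\zeta'$ with $0\ne\xi\zeta\zeta'\in D_2$. This last element lies in $D_1\cap D_2$.

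(2) Clearly $D_p$ is a right ideal. Suppose that $\xi\in X_r$ is not in $X_p^\perp$. Then $\eta^*(\xi\zeta\otimes h)\ne0$ for some $\eta\in X_p$, $s\in P$, $\zeta\in X_s$ and $h\in H$. This forces $\xi\zeta\neq0$ and $rs\in pP$. So $0\ne\xi\zeta\in D_p$.

(3) The operators that have this property for every $D$ are closed under products, and under linear combinations by part 1. So we may assume that $T\in X_p\cup X_p^*$. Then $TD_p\subseteq S$. The set $D'=\{\xi\in S:T\xi\in D\}$ is a right ideal with $T\mathcal F_{D'}\subseteq\mathcal F_D$.

To see that $D'$ is essential, take $\xi\ne0$ and choose $\zeta$ with $0\ne\xi\zeta\in D_p$. Then $T\xi\zeta\in S$. If $T\xi\zeta=0$, then $\xi\zeta\in D'$. Otherwise choose $\zeta'$ with $0\ne T\xi\zeta\zeta'\in D$, and then $0\ne\xi\zeta\zeta'\in D'$. ∎

**Lemma 2.** *$N$ is a C\*-seminorm on $\mathcal T_0$, and $N(a)>0$ for all nonzero $a\in A$.*

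*Proof.* Lemma 1(1) shows that $N$ is a seminorm. Given $T_1,T_2$ and essential $D_1,D_2$, choose an essential $D'$ with $T_2\mathcal F_{D'}\subseteq\mathcal F_{D_1}$. Then
$$\|T_1T_2\Pi_{D'\cap D_2}\|\le\|T_1\Pi_{D_1}\|\,\|T_2\Pi_{D_2}\|,$$
so $N$ is submultiplicative. Since $\|T\Pi_D\|^2\le\|T^*T\Pi_D\|$, we get
$$N(T)^2\le N(T^*T)\le N(T^*)N(T).$$
Applying this to $T$ and to $T^*$ gives $N(T)=N(T^*)$, and hence $N(T^*T)=N(T)^2$.

Let $a\in A$ have norm one, and put $b=(a^*a-\frac14)_+$, a nonzero element of $A$. Then $ba^*ab\ge\frac14b^2$, so $\|ax\|\ge\frac12\|x\|$ for $x\in b\mathcal F$. Every essential $D$ contains a nonzero operator $b\zeta$, whose range lies in $b\mathcal F\cap\mathcal F_D$. Hence $N(a)\ge\frac12$. ∎

Let $\mathcal O$ be the Hausdorff completion of $(\mathcal T_0,N)$. Since $N\le\|\cdot\|$, the canonical map extends to a \*-epimorphism $q:\mathcal T\to\mathcal O$. The representation $j=q|_S$ is orthogonal because $q$ is a \*-homomorphism. It is injective by Lemma 2.

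## 4. The intertwining lemma

**Lemma 3.** *Let $t:S\to B(K)$ be a map and $V:\mathcal F\to K$ an isometry. Suppose that for all $p\in P$ and $\eta\in X_p$:*

* (i) $t(\eta)V=V\eta$;
* (ii) $t(\eta)^*t(\xi)V=V\eta^*\xi$ *for all* $\xi\in X_p\cup X_p^\perp$.

*Then $t\succeq j$.*

*Proof.* Call a pair $(R,T)\in B(K)\times\mathcal T_0$ *matched* if $RV=VT$ on $\mathcal F_D$ for some essential $D$. For such a pair,
$$N(T)\le\|T\Pi_D\|=\|RV\Pi_D\|\le\|R\|.$$

The matched pairs form an algebra. They are closed under linear combinations by Lemma 1(1). For products, let $(R_i,T_i)$ be matched on $\mathcal F_{D_i}$ for $i=1,2$, and choose an essential $D'$ with $T_2\mathcal F_{D'}\subseteq\mathcal F_{D_1}$. Then $R_1R_2V=R_1VT_2=VT_1T_2$ on $\mathcal F_{D'\cap D_2}$.

Let $\eta\in X_p$. The pair $(t(\eta),\eta)$ is matched by (i). By (i) and (ii),
$$t(\eta)^*V\xi=t(\eta)^*t(\xi)V=V\eta^*\xi\qquad(\xi\in X_p\cup X_p^\perp).$$
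The ranges of these $\xi$ span a dense subspace of $\mathcal F_{D_p}$, because $X_{pr}$ is the closed span of $X_pX_r$. So $(t(\eta)^*,\eta^*)$ is matched too.

Consequently, if $R$ is a \*-polynomial without constant term in the operators $t(\eta)$, and $T$ is the same polynomial in the operators $\eta$, then $\|q(T)\|=N(T)\le\|R\|$. This says that $t\succeq j$. ∎

## 5. Proof of Theorem B

We apply Lemma 3 twice, first to injective representations and then to C\*-covers.

**Lemma 4.** *Let $t$ be an injective orthogonal representation. Then $\hat t\succeq j$, and there is a complete contraction $C^*(\hat t)\to B(\mathcal F)$ with $\hat t(\xi)\mapsto\xi$.*

*Proof.* Since $t(A)\cong A$, fact (F2) gives a representation $\pi$ of $C^*(t)$ on some $H'\supseteq H$ with $\pi(t(a))h=ah$ for $a\in A$, $h\in H$. The formula
$$V(\zeta\otimes h)=\pi(t(\zeta))h\otimes e_r\qquad(\zeta\in X_r,\ h\in H)$$
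preserves inner products, so it defines an isometry $V:\mathcal F\to H'\otimes\ell^2(G)$.

The representation $\sigma=(\pi\otimes\mathrm{id})\circ\hat t$ satisfies $\sigma(\eta)V=V\eta$, which is (i). For $\eta,\xi\in X_p$, condition (ii) is (i) applied to $\eta^*\xi\in A$. For $\xi\in X_p^\perp$, both sides of (ii) vanish. Thus $\hat t\succeq\sigma\succeq j$. The required complete contraction is $V^*(\pi\otimes\mathrm{id})(\cdot)V$. ∎

### Proof of (a)

If $t$ is also equivariant, then $t\succeq\hat t\succeq j$. ∎

### Proof of (b)

We know that $j$ is injective and orthogonal. Lemma 4 gives a \*-epimorphism $\theta:C^*(\hat j)\to\mathcal O$ with $\theta\circ\hat j=j$. Since $\hat j$ is equivariant with a normal coaction, it suffices to show that $\theta$ is injective.

Let $Q_r$ be the projection onto $\mathcal F_r$, and let $E_0(T)=\sum_rQ_rTQ_r$ for $T\in B(\mathcal F)$. This contraction fixes words of degree $e$ and kills words of other degrees. Each $\mathcal F_D$ is spanned by vectors lying in single summands $\mathcal F_r$, so $\Pi_D$ commutes with every $Q_r$. Hence
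$$\|E_0(T)\Pi_D\|=\|E_0(T\Pi_D)\|\le\|T\Pi_D\|,$$
and $E_0|_{\mathcal T_0}$ induces a contraction $E:\mathcal O\to\mathcal O$.

Checking on words gives $E\circ\theta=\mathrm{id}\otimes\tau$ on $C^*(\hat j)$. If $\theta(x)=0$, then $(\mathrm{id}\otimes\tau)(x^*x)=0$, so $x=0$ by (F1). ∎

### Proof of (c)

Take $t=j$ in Lemma 4 and compose the resulting complete contraction with $\theta^{-1}$. This gives a completely contractive left inverse of $q|_{\mathcal T^+}$. So $(\mathcal O,q|_{\mathcal T^+})$ is a C\*-cover.

Now let $(C,\iota)$ be any C\*-cover. We must show that $\iota|_S\succeq j$.

*Step 1: the isometry.* Adjoin a unit to $C$. A contractive approximate unit $(a_i)$ of $A$ converges strongly to $1$ on $\mathcal F$, by nondegeneracy. So for $x\in M_n(\mathcal T^+)$ and $\alpha\in M_n(\mathbb C)$, with $a_i$ acting diagonally,
$$\|x+\alpha\|\le\sup_i\|(x+\alpha)a_i\|=\sup_i\|(\iota(x)+\alpha)\iota(a_i)\|\le\|\iota(x)+\alpha\|.$$
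Thus $\iota^{-1}$ extends to a unital complete contraction on $\iota(\mathcal T^+)+\mathbb C1$. By (F3), there are a representation $\pi$ of $C$ and an isometry $V$ such that $t=\pi\circ\iota$ satisfies
$$V^*t(x)V=x\qquad(x\in\mathcal T^+).$$
The map $t$ is a completely contractive homomorphism, so it preserves adjoints on $A$. Below we apply $t$ to matrices entrywise and let $V$ act diagonally.

*Step 2: conditions (i) and (ii).* Let $\eta\in X_p$ and $\xi\in X_p\cup X_p^\perp$. The row $Z=(\eta\ \ \xi)$ has Gram matrix $m=Z^*Z$ in $M_2(A)$.

For $\varepsilon>0$ we have $(m+\varepsilon)^{-1/2}\in M_2(A)+\mathbb C1$. So $Z(m+\varepsilon)^{-1/2}$ is a contractive row over $\mathcal T^+$. Its image $t(Z)(t(m)+\varepsilon)^{-1/2}$ is therefore contractive, which means that $t(Z)^*t(Z)\le t(m)+\varepsilon$. Letting $\varepsilon\to0$ gives
$$\Delta:=t(m)-t(Z)^*t(Z)\ge0.\tag{2}$$

Put $Y=t(Z)V-VZ$. Since $V^*t(Z)V=Z$ and $V^*t(m)V=m$, expanding gives
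$$0\le Y^*Y=V^*t(Z)^*t(Z)V-m=-V^*\Delta V\le0.$$
Hence $Y=0$ and $\Delta V=0$.

The first entry of $Y=0$ is (i). This holds for every $\eta\in S$, and in particular for the entries of $m$. So $\Delta V=0$ reads
$$t(Z)^*t(Z)V=t(m)V=Vm,$$
whose $(1,2)$ entry is (ii). Lemma 3 now gives $\iota|_S\succeq t|_S\succeq j$. ∎

## 6. Proof of Theorem A

We recall the definitions. The monoid $P$ is *right LCM* if each $pP\cap rP$ is empty or of the form $wP$. For $w\in pP$, define $i_p^w:\mathcal L(X_p)\to\mathcal L(X_w)$ by $i_p^w(k)(\xi\zeta)=(k\xi)\zeta$. The system $X$ is *compactly aligned* if $i_p^w(k)i_r^w(l)\in\mathcal K(X_w)$ whenever $k\in\mathcal K(X_p)$, $l\in\mathcal K(X_r)$ and $pP\cap rP=wP$.

A representation $t$ induces \*-homomorphisms $t^{(p)}$ on $\mathcal K(X_p)$ with $t^{(p)}(|\xi\rangle\langle\eta|)=t(\xi)t(\eta)^*$. It is *Nica-covariant* if
$$t^{(p)}(k)\,t^{(r)}(l)=\begin{cases}t^{(w)}\big(i_p^w(k)\,i_r^w(l)\big)&\text{if }pP\cap rP=wP,\\0&\text{if }pP\cap rP=\emptyset.\end{cases}$$

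In the Fock representation, $k\in\mathcal K(X_p)$ acts on $\mathcal F_s$ as $i_p^s(k)\otimes1$ if $s\in pP$, and as $0$ otherwise. So the Fock representation is Nica-covariant, and hence so is its quotient $j$.

*Every Nica-covariant representation $t$ is orthogonal.* Let $\eta\in X_p$ and $\xi\in X_r$ satisfy $\eta^*\xi=0$. If $pP\cap rP=wP$, put
$$k=i_p^w(|\eta\rangle\langle\eta|)\,i_r^w(|\xi\rangle\langle\xi|).$$
Then $k\otimes1$ is the restriction of $\eta\eta^*\xi\xi^*=0$ to $\mathcal F_w$, so $k=0$. Thus, whether or not $pP\cap rP$ is empty, Nica covariance gives $t(\eta)t(\eta)^*t(\xi)t(\xi)^*=0$. So $t(\eta)$ and $t(\xi)$ have orthogonal ranges, that is, $t(\eta)^*t(\xi)=0$.

By Theorem B(b), $j$ is injective and equivariant, with a normal coaction. By Theorem B(a), $t\succeq j$ for every injective, equivariant, Nica-covariant $t$.

By Theorem B(b) and (c), $\mathcal O$ is an equivariant C\*-cover of $\mathcal T^+$ onto which every C\*-cover maps. For an equivariant cover this map is equivariant, since it is so on generators. Hence $\mathcal O$ is the C\*-envelope of the cosystem $(\mathcal T^+,G,\delta^+)$. ∎

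## 7. Two complements

Neither of the following is used above.

**The infimum in (1) is attained.** Let $T\in\mathcal T_0$, and take $t=j$ in Lemma 4. The proof of Lemma 3 matches $T$ with $R=(\pi\otimes\mathrm{id})(\theta^{-1}q(T))$ on some $\mathcal F_D$. Hence $\|T\Pi_D\|\le\|R\|\le\|q(T)\|=N(T)$. So the norm of a \*-polynomial in the C\*-envelope is exactly its norm on one subspace of Fock space.

**Identification with Sehnem's algebra** ([DKKLL, Theorem 5.3], [S2, Theorem 5.1]). The covariance algebra $A\times_XP$ is generated by an injective equivariant representation $s$. A \*-homomorphism on it that is faithful on $A$ is faithful on the fixed-point algebra [S1, Theorem 3.10]. By its definition, $s$ annihilates every degree-$e$ \*-polynomial that vanishes on Fock space, so $s$ is orthogonal.

Theorem B(a) therefore gives an equivariant surjection $A\times_XP\to\mathcal O$ that is faithful on $A$. It is then faithful on the fixed-point algebra, so it identifies the two Fell bundles. The conditional expectation $E=(\mathrm{id}\otimes\tau)\circ\theta^{-1}$ on $\mathcal O$ is faithful. A topologically graded C\*-algebra with faithful expectation is the reduced algebra of its Fell bundle [Ex, Proposition 3.7]. So $\mathcal O$ is the reduced cross-sectional algebra of the Fell bundle of $A\times_XP$.

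## References

[BBD] K. A. Brix, C. Bruce and A. Dor-On, *Normal coactions extend to the C\*-envelope*, arXiv:2309.04817.

[BL] D. P. Blecher and C. Le Merdy, *Operator Algebras and Their Modules*, Oxford University Press, 2004.

[BO] N. P. Brown and N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, American Mathematical Society, 2008.

[CLSV] T. M. Carlsen, N. S. Larsen, A. Sims and S. T. Vittadello, *Co-universal algebras associated to product systems, and gauge-invariant uniqueness theorems*, Proc. London Math. Soc. 103 (2011), 563–600.

[Di] J. Dixmier, *C\*-Algebras*, North-Holland, 1977.

[DK] A. Dor-On and E. Katsoulis, *Tensor algebras of product systems and their C\*-envelopes*, J. Funct. Anal. 278 (2020), 108416.

[DKKLL] A. Dor-On, E. T. A. Kakariadis, E. Katsoulis, M. Laca and X. Li, *C\*-envelopes for operator algebras with a coaction and co-universal C\*-algebras for product systems*, Adv. Math. 400 (2022), 108286; arXiv:2012.12435.

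[Ex] R. Exel, *Amenability for Fell bundles*, J. Reine Angew. Math. 492 (1997), 41–73.

[Ha] M. Hamana, *Injective envelopes of operator systems*, Publ. Res. Inst. Math. Sci. 15 (1979), 773–785.

[MS] P. S. Muhly and B. Solel, *Tensor algebras over C\*-correspondences: representations, dilations, and C\*-envelopes*, J. Funct. Anal. 158 (1998), 389–457.

[Pa] V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.

[S1] C. F. Sehnem, *On C\*-algebras associated to product systems*, J. Funct. Anal. 277 (2019), 558–593; arXiv:1804.10546.

[S2] C. F. Sehnem, *C\*-envelopes of tensor algebras of product systems*, J. Funct. Anal. 283 (2022), 109707; arXiv:2110.08734.

[Ut] Y. Utumi, *On quotient rings*, Osaka Math. J. 8 (1956), 1–18.
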